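\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Kf}{\mathbf{K}^{\mathcal{F}}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\lep}{\leq_{pp}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\cof}{cf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{On the stability spectrum and the limit models of the class of flat modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every ring $R$ a regular cardinal $\kappa(R)$, equal to $\aleph_0$ exactly when $R$ is left perfect. It determines all the stability cardinals and all the limit models of the class of flat left $R$-modules with pure embeddings.

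\begin{theorem*}
Let $R$ be any ring and $\lambda\geq |R|+\aleph_0$.
\begin{enumerate}
\item The class is $\lambda$-stable if and only if $\lambda^{<\kappa(R)}=\lambda$.
\item A $(\lambda,\delta)$-limit model is cotorsion if and only if $\cof(\delta)\geq\kappa(R)$.
\item Two $\lambda$-limit models are isomorphic if and only if the cofinalities of their chains are equal or are both at least $\kappa(R)$.
\end{enumerate}
\end{theorem*}

The case $\kappa(R)=\aleph_0$ is Mazari-Armida's characterization of perfect rings via superstability. We also show that the class is $(<\kappa(R))$-tame and that this bound is sharp. Every regular cardinal is a value of $\kappa(R)$. Over right coherent rings $\kappa(R)$ is given by a descending condition on finitely generated right ideals, but this description fails in general.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 03C48, 16D40. Secondary: 03C45, 03C60, 16L30.}}

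\tableofcontents

\section{Introduction}

The flat left modules over a ring $R$, ordered by purity, form an \emph{abstract elementary class} (AEC), which we denote by $\Kf$. Unless $R$ is right coherent, this class is not first-order axiomatizable \cite{eksa}, so compactness is not available to study it.

Mazari-Armida proved in \cite[3.15]{mazf} that $R$ is \emph{left perfect} if and only if $\Kf$ is \emph{superstable}, that is, has exactly one limit model in each large enough cardinal. He later showed that $\Kf$ is $\lambda$-stable whenever $\lambda^{|R|+\aleph_0}=\lambda$ \cite[\S 4]{maz2}. With Rosick\'y, he extended the characterization of superstability to classes closed under direct sums, pure submodules and pure epimorphic images \cite[5.11]{maro}. Sufficient conditions for the stability of many more classes are given in \cite{matr} and \cite{cox}. Over a ring which is not perfect, these results do not determine the stability cardinals of $\Kf$. Nor do they describe the limit models whose chains have uncountable cofinality at most $|R|+\aleph_0$.

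Complete answers are known in other settings. For first-order theories they are Shelah's stability spectrum theorem \cite[\S III.5]{shbook} and the description of limit models in \cite{bema} and \cite{beard}. For the class of all modules with embeddings they are expressed through the number of generators of left ideals \cite{maz24}, which is the closest model for our results. Beard and Mazari-Armida \cite{bema} also describe the spectrum of limit models of an $\aleph_0$-tame AEC with a suitably continuous independence relation. That theorem does not cover flat modules, since we will see that $\Kf$ need not be $\aleph_0$-tame.

In this paper we answer both questions for flat modules over every ring. The answers depend on one regular cardinal $\kappa(R)\leq(|R|+\aleph_0)^+$. It is obtained by replacing the sequences $r_0R\supseteq r_0r_1R\supseteq\cdots$ of Bass's theorem by directed systems of matrices (Definition \ref{kappa}). Our main result is the following.

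\medskip
\textbf{Theorem \ref{main}.} \textit{Let $R$ be a ring and $\lambda\geq|R|+\aleph_0$.
\begin{enumerate}
\item $\Kf$ is $\lambda$-stable if and only if $\lambda^{<\kappa(R)}=\lambda$.
\item A $(\lambda,\delta)$-limit model is cotorsion if and only if $\cof(\delta)\geq\kappa(R)$.
\item A $(\lambda,\delta_1)$-limit model and a $(\lambda,\delta_2)$-limit model are isomorphic if and only if $\cof(\delta_1)=\cof(\delta_2)$ or $\cof(\delta_1),\cof(\delta_2)\geq\kappa(R)$. In that case, if both are limit models over $M$, they are isomorphic over $M$.
\item If $\kappa(R)=\aleph_\gamma$ and $\Kf$ is $\lambda$-stable, there are exactly $|\gamma|+1$ $\lambda$-limit models up to isomorphism.
\end{enumerate}}

The theorem is proved in ZFC and covers every cardinal from the L\"owenheim--Skolem--Tarski number on. Its first level, $\kappa(R)=\aleph_0$, gives the main theorem of \cite{mazf}, along with the refinement obtained there under an additional hypothesis on the ring (Corollary \ref{perfect}). It confirms a conjecture of Boney and VanDieren for flat modules over all rings (Remark \ref{bv}). It also has a purely algebraic consequence: $\kappa(R)$ is the least regular $\kappa$ such that flat modules are filtered by $(<\kappa)$-presented flat modules, and the least such that cotorsion modules are closed under unions of $\kappa$-chains (Corollary \ref{bass}).

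The main difficulty is that Galois-types in $\Kf$ are not syntactic and are not determined by their finite restrictions. We avoid it by extracting from a matrix system one chain of pure submodules of a free module (Lemma \ref{chain}). This chain produces both the instability and the non-isomorphic limit models. We then determine how much tameness does hold, a question raised in \cite[\S 3]{mazf}.

\medskip
\textbf{Theorems \ref{tame} and \ref{nontame}.} \textit{$\Kf$ is $(<\kappa(R))$-tame. For every regular $\theta$ there is a commutative ring $R$ with $|R|=\theta$ and $\kappa(R)=\theta^+$ such that $\Kf$ is not $(<\theta)$-tame.}
\medskip

Perfect rings are recognized by their right ideals, so one would like to read $\kappa(R)$ from the right ideals too. We do this for right coherent rings (Theorem \ref{coherent}). For instance, $\kappa(R)=(|\Spec R|+\aleph_0)^+$ if $R$ is commutative noetherian and not artinian. For arbitrary rings the same criterion is false, by an arbitrarily large margin (Theorem \ref{examples}).

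There are five sections. Section 2 collects the background. Section 3 introduces $\kappa(R)$ and proves the main theorem. Section 4 deals with Galois-types and tameness. Section 5 computes $\kappa(R)$ in special cases and shows that it takes every regular value.

\section{Preliminaries}

Rings are associative with $1\neq 0$, and modules are left modules unless we say otherwise. Regular cardinals are infinite. The letter $\lambda$ always denotes a cardinal with $\lambda\geq|R|+\aleph_0$. We write $\|M\|$ for the cardinality of $M$ and $\lep$ for the pure submodule relation.

\subsection{Abstract elementary classes}
We only need the notions below for $\Kf$. This is an AEC with L\"owenheim--Skolem--Tarski number $|R|+\aleph_0$, amalgamation, joint embedding and no maximal models \cite[3.1]{mazf}.

Let $N_1,N_2$ be flat, $X\subseteq N_1\cap N_2$, $a\in N_1$ and $b\in N_2$. The \emph{Galois-types} $\gtp(a/X;N_1)$ and $\gtp(b/X;N_2)$ are equal if there are pure embeddings $f_1,f_2$ of $N_1,N_2$ into a common flat module which agree on $X$ and satisfy $f_1(a)=f_2(b)$. Types over a flat module $M$ are computed in its flat pure extensions. The class is \emph{$\lambda$-stable} if there are at most $\lambda$ types over each flat $M$ with $\|M\|=\lambda$. It is \emph{$(<\kappa)$-tame} if distinct types over a flat module always differ over a subset of size less than $\kappa$.

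\begin{defin}
Let $M\lep N$ be flat. $N$ is \emph{$\lambda$-universal over} $M$ if every flat pure extension of $M$ of size at most $\lambda$ embeds purely into $N$ over $M$.

For a limit ordinal $\delta<\lambda^+$, $N$ is a \emph{$(\lambda,\delta)$-limit model over} $M$ if it is the union of a continuous pure chain $\{N_\alpha:\alpha<\delta\}$ of flat modules of size $\lambda$, where $N_0=M$ and each $N_{\alpha+1}$ is $\lambda$-universal over $N_\alpha$. A \emph{$\lambda$-limit model} is a $(\lambda,\delta)$-limit model for some $\delta$ and over some $M$.
\end{defin}

A $\lambda$-limit model over $M$ is $\lambda$-universal over $M$. It is also $\lambda$-universal over $0$, as one sees by embedding the modules $M\oplus X$. We say that $\Kf$ has \emph{uniqueness of limit models in $\lambda$} if it has exactly one $\lambda$-limit model up to isomorphism.

\begin{fact}[{\cite[2.9]{grva}, \cite[1.3.6]{shvi}; see also \cite[\S 2]{mazf}}]\label{limits}\
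\begin{enumerate}
\item If $\Kf$ is $\lambda$-stable, there is a $(\lambda,\delta)$-limit model over every flat module of size $\lambda$, for every limit ordinal $\delta<\lambda^+$. If there is a $\lambda$-limit model, then $\Kf$ is $\lambda$-stable.
\item If $\cof(\delta_1)=\cof(\delta_2)$, every $(\lambda,\delta_1)$-limit model is isomorphic to every $(\lambda,\delta_2)$-limit model. If both are over $M$, they are isomorphic over $M$.
\end{enumerate}
\end{fact}

\subsection{Module theory}
Flat modules are closed under extensions, direct limits and pure submodules. A submodule $L$ of a flat module $G$ is pure if and only if $G/L$ is flat.

Tuples are columns. If $I$ is a submodule of the \emph{right} module $R^n$ and $M$ is a module, let $IM$ be the subgroup of $M^n$ generated by the tuples $\bar r x$ with $\bar r\in I$ and $x\in M$. Then $(R^n/I)\otimes M=M^n/IM$. Hence $f:M\to N$ is a pure embedding if and only if $f(\bar a)\in IN$ implies $\bar a\in IM$ for all $n$, $I$ and $\bar a\in M^n$.

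\begin{lemma}\label{extend}
Let $L\lep G$ and $M$ be flat modules of size at most $\lambda$, and let $N$ be $\lambda$-universal over $M$. Every homomorphism $L\to M$ extends to a homomorphism $G\to N$ which induces a pure embedding $G/L\to N/M$.
\end{lemma}
\begin{proof}
The pushout $Q$ of $G\leftarrow L\to M$ contains $M$ with $Q/M\cong G/L$. So $Q$ is a flat pure extension of $M$ of size at most $\lambda$, and we may assume that $M\lep Q\lep N$. Then $Q/M\lep N/M$.
\end{proof}

A module is \emph{$(<\mu)$-presented} if it has the form $P/L$, where $P$ is free of rank less than $\mu$ and $L$ has fewer than $\mu$ generators. Recall that $\Ext^1(P/L,M)=0$ if and only if every homomorphism $L\to M$ extends to $P$.

\begin{defin}
$M$ is \emph{cotorsion} if $\Ext^1(F,M)=0$ for all flat $F$. It is \emph{$\mu$-cotorsion} if this holds for all $(<\mu)$-presented flat $F$. It is \emph{$\Sigma$-cotorsion} if all direct sums of copies of $M$ are cotorsion.
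\end{defin}

Cotorsion modules are closed under extensions and summands, and they include the pure-injective modules. A module is \emph{filtered} by a class if it is the union of a continuous chain which starts at $0$ and has consecutive quotients in the class.

\begin{fact}[{Eklof's Lemma, \cite[6.2]{gotr}}]\label{eklof}
If $F$ is filtered by modules $F'$ with $\Ext^1(F',M)=0$, then $\Ext^1(F,M)=0$.
\end{fact}

\begin{fact}[{\cite{bee}, \cite[\S 1.2, 3.4.2]{xu}}]\label{envelope}
Every flat module $M$ has a cotorsion envelope $M\lep C(M)$, which is flat and cotorsion. Envelopes commute with finite direct sums. If $M\lep N$ and $N$ is flat and cotorsion, then $N$ is isomorphic over $M$ to $C(M)\oplus Y$ for some $Y$.
\end{fact}

A ring is \emph{left perfect} if all its flat modules are projective.

\begin{fact}[{\cite{bass}, \cite[\S 27, \S 28]{af}}]\label{bassfact}
$R$ is left perfect if and only if it has the descending chain condition on principal right ideals. In this case every flat module is a direct sum of cyclic projective modules.
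\end{fact}

\section{The main case}

\subsection{The cardinal $\kappa(R)$}
A \emph{matrix system} consists of a directed poset $D$, natural numbers $n_i$ for $i\in D$, and $n_i\times n_j$ matrices $A_{ij}$ over $R$ for $i\leq j$, such that $A_{ii}$ is the identity and $A_{ij}A_{jk}=A_{ik}$. Let
\[ I_{ij}=A_{ij}R^{n_j}\leq R^{n_i} \]
be the right submodule spanned by the columns of $A_{ij}$. It decreases as $j$ increases. Matrix systems underlie the divisible systems of Guil Asensio and Herzog (see \cite[3.3]{mazf}), and the stabilization of the $I_{ij}$ is the Mittag-Leffler condition of \cite{ragr}.

A subfamily of a family $\I$ of submodules is \emph{coinitial} if every member of $\I$ contains a member of the subfamily.

\begin{defin}\label{kappa}
$\kappa(R)$ is the least regular cardinal $\kappa$ such that, for every matrix system over $R$ and every $i\in D$, the family $\{I_{ij}:j\geq i\}$ has a coinitial subfamily of size less than $\kappa$.
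\end{defin}

The $I_{ij}$ are finitely generated, so $\kappa(R)\leq(|R|+\aleph_0)^+$.

For a directed $E\subseteq D$, let $F_E$ be the module generated by the entries of $n_i$-tuples $\bar x_i$ ($i\in E$), subject to the relations $\bar x_i=A_{ij}\bar x_j$ for $i\leq j$ in $E$. It is the direct limit of the free modules $P_i$ with basis $\bar x_i$, so it is flat. By Lazard's theorem \cite{laz}, every flat module has the form $F_D$.

\begin{lemma}\label{content}
Let $E\subseteq D$ be directed.
\begin{enumerate}
\item Every tuple of $F_E$ has the form $B\bar x_i$ for a matrix $B$ and some $i\in E$. Moreover, $B\bar x_i\in IF_E$ if and only if $BI_{ij}\subseteq I$ for some $j\in E$ with $j\geq i$.
\item The canonical map $F_E\to F_D$ is a pure embedding if and only if $\{I_{ij}:i\leq j\in E\}$ is coinitial in $\{I_{ij}:i\leq j\in D\}$ for every $i\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
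Tensor products commute with direct limits. So $B\bar x_i\in IF_E$ if and only if $BA_{ij}\bar x_j\in IP_j$ for some $j\in E$ above $i$. As $\bar x_j$ is a basis of $P_j$, this says that the columns of $BA_{ij}$ lie in $I$. This gives (1). The backward direction of (2) follows from (1). For the forward direction, apply (1) with $B$ the identity and $I=I_{ij}$.
\end{proof}

\begin{lemma}\label{omega}
$\kappa(R)=\aleph_0$ if and only if $R$ is left perfect.
\end{lemma}
\begin{proof}
Assume $\kappa(R)=\aleph_0$. Given $r_0,r_1,\ldots\in R$, the system with $D=\omega$ and $A_{ij}=r_i\cdots r_{j-1}$ shows that $r_0R\supseteq r_0r_1R\supseteq\cdots$ stabilizes. So $R$ is left perfect by Fact \ref{bassfact}.

Conversely, if $R$ is left perfect, $F_D$ is a summand of a free module. Writing $\bar x_i$ in a basis of that module, we see that there is a least $I$ with $\bar x_i\in IF_D$. By Lemma \ref{content}, this $I$ is the least member of $\{I_{ij}:j\geq i\}$.
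\end{proof}

At and above $\kappa(R)$, flat modules break into small pure pieces.

\begin{lemma}\label{small}
Let $\kappa\geq\kappa(R)$ be regular.
\begin{enumerate}
\item If $\kappa$ is uncountable, every index of a matrix system lies in a directed $E\subseteq D$ such that $|E|<\kappa$ and $F_E\to F_D$ is a pure embedding.
\item Every element of a flat module lies in a $(<\kappa)$-presented pure submodule.
\item Every flat module is filtered by $(<\kappa)$-presented flat modules.
\item If $M\lep N$ are flat and $a\in N$, there is $N'$ with $M\lep N'\lep N$ and $a\in N'$ which is a pushout of $P\leftarrow L\to M$. Here $P$ is free of rank less than $\kappa$, and $L\lep P$ has fewer than $\kappa$ generators.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), close off in $\omega$ steps. At each step add an upper bound for each pair of indices already chosen. Add also, for each chosen $i$, fewer than $\kappa$ indices which give a coinitial subfamily of $\{I_{ij}:j\geq i\}$. Then apply Lemma \ref{content}.(2).

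Item (2) follows from (1) if $\kappa>\aleph_0$, and from Lemma \ref{omega} and Fact \ref{bassfact} if $\kappa=\aleph_0$. Item (3) follows by applying (2) transfinitely to the successive flat quotients.

For (4), choose a $(<\kappa)$-presented pure submodule $N'/M\cong P/L$ of $N/M$ containing $a+M$. Lift $P\to N'/M$ to $h:P\to N'$. Then $h[L]\subseteq M$, and $N'$ is the pushout of the inclusion $L\to P$ and $h\rest L$.
\end{proof}

Below $\kappa(R)$ we have the following configuration, which is the key to the paper.

\begin{lemma}\label{chain}
Let $\mu<\kappa(R)$ be regular. There are a free module $G$ of rank at most $\mu$, a tuple $\bar a\in G^n$, and a continuous increasing chain $\{L_\alpha:\alpha\leq\mu\}$ of pure submodules of $G$, with $L_0=0$ and $L_\mu$ generated by at most $\mu$ elements, such that the following holds. For every $\alpha<\mu$ there are $I_\alpha\leq R^n$ and $\bar b_\alpha\in L_{\alpha+1}^n$ with
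\begin{equation}\tag{$*$}
\bar a-\bar b_\alpha\in I_\alpha G\qquad\text{and}\qquad \bar b_\alpha\notin I_\alpha G+L_\alpha^n .
\end{equation}
\end{lemma}
\begin{proof}
Fix a matrix system and an index $i$ such that $\{I_{ij}:j\geq i\}$ has no coinitial subfamily of size less than $\mu$. We may assume that $i$ is the least element of $D$.

We build a continuous increasing chain $\{E_\alpha:\alpha\leq\mu\}$ of directed subsets of $D$, with $E_0=\{i\}$ and $|E_\alpha|<\mu$ for $\alpha<\mu$. Given $E_\alpha$, the family $\{I_{ij}:j\in E_\alpha\}$ is not coinitial. So there is $j_\alpha\in D$ such that $I_\alpha:=I_{ij_\alpha}$ contains none of its members. Let $E_{\alpha+1}$ be a directed set of size less than $\mu$ containing $E_\alpha\cup\{j_\alpha\}$.

Let $G=\bigoplus_{j\in E_\mu}P_j$, and let $L_\alpha$ be generated by the entries of the tuples $\bar x_j-A_{jk}\bar x_k$ for $j\leq k$ in $E_\alpha$. Then $G/L_\alpha$ is the direct sum of $F_{E_\alpha}$ and a free module, so $L_\alpha\lep G$. Put
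\[ \bar a=\bar x_i,\qquad \bar b_\alpha=\bar x_i-A_{ij_\alpha}\bar x_{j_\alpha}. \]
The first half of $(*)$ is clear. If the second half failed, we would have $\bar a\in I_\alpha G+L_\alpha^n$, and so $\bar x_i\in I_\alpha F_{E_\alpha}$. By Lemma \ref{content}.(1), this contradicts the choice of $j_\alpha$.
\end{proof}

Since $\mu<\kappa(R)$ implies $\mu\leq|R|+\aleph_0$, the module $G$ has size at most $\lambda$.

\subsection{Stability}
The forward direction of the next result adapts Shelah's tree argument for counting types \cite[\S III.3]{shbook}.

\begin{theorem}\label{stable}
$\Kf$ is $\lambda$-stable if and only if $\lambda^{<\kappa(R)}=\lambda$.
\end{theorem}
\begin{proof}
Write $\kappa=\kappa(R)$. Assume $\lambda^{<\kappa}=\lambda$, so that $\kappa\leq\lambda$. Let $M$ be flat of size $\lambda$. By Lemma \ref{small}.(4), every type over $M$ is the type of an element of a pushout of $P\leftarrow L\to M$, with $P$ and $L$ as in that lemma. There are at most $\lambda^{<\kappa}$ choices for $(P,L)$, at most $\lambda^{<\kappa}$ homomorphisms $L\to M$, and $\lambda$ elements in each pushout. Hence there are at most $\lambda$ types.

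For the converse, assume $\lambda^{<\kappa}>\lambda$. Let $\theta$ be the least cardinal with $\lambda^\theta>\lambda$. Then $\theta$ is infinite, $\theta\leq\lambda$ and $\theta<\kappa$. Apply Lemma \ref{chain} to $\mu=\cof(\theta)$. Fix a strictly increasing continuous sequence of ordinals $\{\theta_\alpha:\alpha<\mu\}$ cofinal in $\theta$, with $\theta_0=0$. Let $T_\alpha$ be the set of functions $\theta_\alpha\to\lambda$, and let $T=\bigcup_{\alpha<\mu}T_\alpha$. By the minimality of $\theta$, $|T|=\lambda$.

Place a copy of $L_\alpha$ at each $t\in T_\alpha$, and let $M$ be the colimit of these copies along the inclusions. Thus $M$ is universal for homomorphisms $f_t:L_\alpha\to M$ ($t\in T_\alpha$) such that $f_t$ extends $f_s$ whenever $s\subseteq t$.

We check that $M$ is flat. Let $M_\alpha$ be the colimit over the levels up to $\alpha$. Then $M_0=0$, and $M_{\alpha+1}$ is a pushout of
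\[ L_{\alpha+1}^{(T_{\alpha+1})}\longleftarrow L_\alpha^{(T_{\alpha+1})}\longrightarrow M_\alpha . \]
At limit levels nothing is added, because the chain of the $L_\alpha$ is continuous. So $M$ is filtered by direct sums of the flat modules $L_{\alpha+1}/L_\alpha$, and it is flat. Moreover $\|M\|=\lambda$, as $L_1\neq0$ and $|T_1|=\lambda$.

For $t\in T_{\alpha+1}$, define $\pi_t:M\to G/L_\alpha$ by letting $\pi_tf_s$ be the canonical map if $t\subseteq s$, and zero otherwise. These maps are compatible, since the domain of $f_s$ is contained in $L_\alpha$ when $s\subsetneq t$.

Suppose that $\Kf$ is $\lambda$-stable. By Fact \ref{limits} there is $N$ of size $\lambda$ which is $\lambda$-universal over $M$. Each $\eta:\theta\to\lambda$ gives a homomorphism $f_\eta=\bigcup_{\alpha<\mu}f_{\eta\rest\theta_\alpha}:L_\mu\to M$. By Lemma \ref{extend}, it extends to $g_\eta:G\to N$. As $\lambda^\theta>\lambda$, there are $\eta\neq\nu$ with $g_\eta(\bar a)=g_\nu(\bar a)$. Choose $\alpha$ such that $t:=\eta\rest\theta_{\alpha+1}$ differs from $\nu\rest\theta_{\alpha+1}$. By $(*)$ and purity,
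\[ f_\eta(\bar b_\alpha)-f_\nu(\bar b_\alpha)=(g_\eta-g_\nu)(\bar b_\alpha-\bar a)\in I_\alpha N\cap M^n=I_\alpha M. \]
Applying $\pi_t$, we find that the image of $\bar b_\alpha$ in $G/L_\alpha$ lies in $I_\alpha(G/L_\alpha)$. This contradicts $(*)$.
\end{proof}

\subsection{Limit models}
We distinguish limit models by how cotorsion they are. This follows the use of degrees of injectivity in \cite[\S 3]{maz24}.

\begin{lemma}\label{degree}
Let $N$ be a $(\lambda,\delta)$-limit model and $\mu=\cof(\delta)$.
\begin{enumerate}
\item $N$ is $\mu$-cotorsion.
\item If $\mu\geq\kappa(R)$, then $N$ is cotorsion.
\item If $\mu<\kappa(R)$, then $N$ is not $\mu^+$-cotorsion.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact \ref{limits} we may assume that $\delta=\mu$. Let $\{N_\alpha:\alpha<\mu\}$ be a witnessing chain.

(1) Let $P/L$ be flat, with $P$ free of rank less than $\mu$ and $L$ generated by fewer than $\mu$ elements. A homomorphism $L\to N$ has its image in some $N_\alpha$. By Lemma \ref{extend} it extends to $P\to N_{\alpha+1}$.

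(2) Combine (1), Lemma \ref{small}.(3) and Fact \ref{eklof}.

(3) Take the data of Lemma \ref{chain}. Using Lemma \ref{extend} at successor steps, build an increasing continuous chain of homomorphisms $f_\alpha:L_\alpha\to N_\alpha$ such that $f_{\alpha+1}$ induces a pure embedding $L_{\alpha+1}/L_\alpha\to N_{\alpha+1}/N_\alpha$. Let $f:L_\mu\to N$ be their union. The module $G/L_\mu$ is flat and $(<\mu^+)$-presented, so it suffices to show that $f$ does not extend to $G$.

Suppose $g:G\to N$ extends $f$, and pick $\alpha$ with $g(\bar a)\in N_\alpha^n$. Then
\[ f(\bar b_\alpha)=g(\bar a)-g(\bar a-\bar b_\alpha)\in N_\alpha^n+I_\alpha N. \]
The map $L_{\alpha+1}/L_\alpha\to N/N_\alpha$ is a pure embedding, so $\bar b_\alpha\in I_\alpha L_{\alpha+1}+L_\alpha^n$. This contradicts $(*)$.
\end{proof}

For $M=0$ the next lemma follows from the Schr\"oder--Bernstein theorem of \cite{gks}. An Eilenberg swindle gives it over any base. We write $\cong_M$ for isomorphism over $M$.

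\begin{lemma}\label{unique}
Let $N_1,N_2$ be flat cotorsion modules of size at most $\lambda$, both $\lambda$-universal over $M$. Then $N_1\cong_M N_2$.
\end{lemma}
\begin{proof}
Let $X$ be flat and cotorsion of size at most $\lambda$, and let $\ell\in\{1,2\}$. The module $M\oplus X^{(\omega)}$ embeds purely into $N_\ell$ over $M$. By Fact \ref{envelope},
\[ N_\ell\cong_M C(M)\oplus C(X^{(\omega)})\oplus Y \]
for some $Y$, and $C(X^{(\omega)})\cong C(X\oplus X^{(\omega)})\cong X\oplus C(X^{(\omega)})$. Hence $N_\ell\cong_M N_\ell\oplus X$.

Now write $N_\ell\cong_M C(M)\oplus Y_\ell$. Each $Y_\ell$ is flat and cotorsion of size at most $\lambda$. Therefore
\[ N_1\cong_M N_1\oplus Y_2\cong_M C(M)\oplus Y_1\oplus Y_2\cong_M N_2\oplus Y_1\cong_M N_2.\qedhere \]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $R$ be a ring and $\lambda\geq|R|+\aleph_0$.
\begin{enumerate}
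\item $\Kf$ is $\lambda$-stable if and only if $\lambda^{<\kappa(R)}=\lambda$.
\item A $(\lambda,\delta)$-limit model is cotorsion if and only if $\cof(\delta)\geq\kappa(R)$.
\item A $(\lambda,\delta_1)$-limit model and a $(\lambda,\delta_2)$-limit model are isomorphic if and only if $\cof(\delta_1)=\cof(\delta_2)$ or $\cof(\delta_1),\cof(\delta_2)\geq\kappa(R)$. In that case, if both are limit models over $M$, they are isomorphic over $M$.
\item If $\kappa(R)=\aleph_\gamma$ and $\Kf$ is $\lambda$-stable, there are exactly $|\gamma|+1$ $\lambda$-limit models up to isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (1) is Theorem \ref{stable}, and (2) follows from Lemma \ref{degree}.

For (3), let $\mu_\ell=\cof(\delta_\ell)$, with $\mu_1\leq\mu_2$. If $\mu_1=\mu_2$, use Fact \ref{limits}. If $\mu_1\geq\kappa(R)$, both models are cotorsion, and Lemma \ref{unique} applies over $0$ or over $M$. Otherwise $\mu_1<\mu_2$ and $\mu_1<\kappa(R)$. By Lemma \ref{degree}, the second model is then $\mu_1^+$-cotorsion and the first is not.

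For (4), note that $\kappa(R)\leq\lambda$ by (1). By (3) and Fact \ref{limits}, the isomorphism types correspond to the regular cardinals $\mu\leq\aleph_\gamma$. There are $|\gamma|+1$ of these.
\end{proof}

\begin{remark}\label{bv}
Let $\lambda$ be a regular stability cardinal of an AEC. Conjecture 2 of \cite{bovan}, as quoted in \cite[3.9]{mazf}, predicts that the regular $\mu\leq\lambda$ for which the $(\lambda,\mu)$-limit model is isomorphic to the $(\lambda,\lambda)$-limit model form an end segment. It was verified there for $\Kf$ over countable rings. By Theorem \ref{main} it holds for $\Kf$ over every ring, and the segment starts at $\kappa(R)$.
\end{remark}

The first level of the theorem contains \cite[3.15]{mazf}. It also shows that uniqueness of limit models starts at $|R|+\aleph_0$ without the assumption, made in \cite[4.12]{mazf}, that pure-injective envelopes of flat modules are flat.

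\begin{cor}\label{perfect}
The following conditions on $R$ are equivalent, where $\lambda$ ranges over the cardinals $\geq|R|+\aleph_0$.
\begin{enumerate}
\item $R$ is left perfect.
\item $\Kf$ has uniqueness of limit models in every $\lambda$.
\item $\Kf$ is superstable.
\item $\Kf$ has uniqueness of limit models in some $\lambda$.
\item $\Kf$ is $\lambda$-stable for some $\lambda$ with $\lambda^{\aleph_0}>\lambda$.
\item Some $(\lambda,\omega)$-limit model is cotorsion.
\item Every limit model is $\Sigma$-cotorsion.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{omega} and Theorem \ref{main}, each of (1)--(6) is equivalent to $\kappa(R)=\aleph_0$. Over a left perfect ring all modules are cotorsion, so (1) implies (7). Finally (7) implies (6), because $\Kf$ is $2^{|R|+\aleph_0}$-stable.
\end{proof}

The next statement involves no model theory. For $\kappa=\aleph_0$ its conditions characterize left perfect rings.

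\begin{cor}\label{bass}
For a regular cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item $\kappa\geq\kappa(R)$.
\item Every flat module is filtered by $(<\kappa)$-presented flat modules.
\item Every $\kappa$-cotorsion module is cotorsion.
\item The union of any increasing $\kappa$-sequence of cotorsion modules is cotorsion.
\end{enumerate}
\end{cor}
\begin{proof}
$(1)\Rightarrow(2)$ is Lemma \ref{small}.(3), and $(2)\Rightarrow(3)$ follows from Fact \ref{eklof}.

$(3)\Rightarrow(4)$ A homomorphism from a module with fewer than $\kappa$ generators into the union lands in a member of the sequence. So the union is $\kappa$-cotorsion.

$(4)\Rightarrow(1)$ Let $\lambda=2^{|R|+\aleph_0}$ and suppose $\kappa<\kappa(R)$. Build a continuous chain $\{N_\alpha:\alpha<\kappa\}$ in which $N_{\alpha+1}$ is a $(\lambda,\kappa(R))$-limit model over $N_\alpha$. Its union is a $(\lambda,\kappa)$-limit model. By Theorem \ref{main}.(2), every $N_{\alpha+1}$ is cotorsion and the union is not.
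\end{proof}

\section{Galois-types}

If pure-injective envelopes of flat modules are flat, then Galois-types over models are $pp$-types and $\Kf$ is $(<\aleph_0)$-tame \cite[4.4, 4.5]{mazf}. This section describes what happens over an arbitrary ring. The embeddings in the first proof are similar to those in Kucera's amalgamation argument in \cite[\S 3]{maz2}.

\begin{lemma}\label{types}
$\gtp(a/X;N_1)=\gtp(b/X;N_2)$ if and only if there are homomorphisms $f:N_1\to C(N_2)$ and $g:N_2\to C(N_1)$ which fix $X$ pointwise and satisfy $f(a)=b$ and $g(b)=a$.
\end{lemma}
\begin{proof}
Let $f_\ell:N_\ell\to N$ witness that the types are equal. As $N/f_2[N_2]$ is flat, $f_2^{-1}$ extends to a homomorphism $N\to C(N_2)$. Its composite with $f_1$ is the required $f$. We obtain $g$ symmetrically.

Conversely, map $N_1$ and $N_2$ into $C(N_1)\oplus C(N_2)$ by $x\mapsto(x,f(x))$ and $y\mapsto(g(y),y)$. Each map is a pure embedding, because one of its coordinates is. They agree on $X$, and they send $a$ and $b$ to $(a,b)$.
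\end{proof}

\begin{theorem}\label{tame}
$\Kf$ is $(<\kappa(R))$-tame.
\end{theorem}
\begin{proof}
Let $M\lep N_1,N_2$ be flat. Assume that $a\in N_1$ and $b\in N_2$ have the same type over every subset of $M$ of size less than $\kappa(R)$. By Lemma \ref{types} and symmetry, it suffices to find $f:N_1\to C(N_2)$ which fixes $M$ and sends $a$ to $b$.

Apply Lemma \ref{small}.(4) to $M\lep N_1$ and $a$, with $\kappa=\kappa(R)$. Let $h:P\to N'$ be the map to the pushout, and write $a=h(p)+m$ with $m\in M$. Let $X\subseteq M$ consist of $m$ and the images under $h$ of fewer than $\kappa(R)$ generators of $L$. By Lemma \ref{types} there is $f_0:N_1\to C(N_2)$ fixing $X$ with $f_0(a)=b$.

The maps $f_0h$ and $h$ agree on $L$. So the pushout property gives $f:N'\to C(N_2)$ which fixes $M$ and satisfies $fh=f_0h$. Then $f(a)=f_0h(p)+m=f_0(a)=b$. Finally, $f$ extends to $N_1$ because $N_1/N'$ is flat.
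\end{proof}

\begin{theorem}\label{nontame}
For every regular $\theta$ there is a commutative ring $R$ with $|R|=\theta$ and $\kappa(R)=\theta^+$ such that $\Kf$ is not $(<\theta)$-tame.
\end{theorem}
\begin{proof}
Let $E=\mathbb F_2^{\theta}$, identified with the Boolean ring of subsets of $\theta$. Let $A$ be the subring generated by the initial segments $e_\alpha=[0,\alpha)$ for $\alpha<\theta$. Its bounded members form an ideal $J$ with $A/J=\mathbb F_2$. Let
\[ R=A\oplus\varepsilon(A/J),\qquad \varepsilon^2=0. \]
Then $|R|=\theta$ and $\varepsilon J=0$. The ideal $J=\bigcup_{\alpha<\theta}e_\alpha R$ is the union of a chain of summands of $R$, so $J\lep R$. Identify $J$ with $J\oplus0\lep J\oplus R$, and consider
\[ p=\gtp(\varepsilon/J;R),\qquad q=\gtp((0,\varepsilon)/J;J\oplus R). \]

Let $X\subseteq J$ with $|X|<\theta$. Then $X\subseteq e_\alpha R$ for some $\alpha$. The map $r\mapsto(e_\alpha r,(1-e_\alpha)r)$ is a split embedding $R\to J\oplus R$ which fixes $X$ and sends $\varepsilon$ to $(0,\varepsilon)$. So $p$ and $q$ agree over $X$.

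To see that $p\neq q$, consider the $R$-module $H=R\otimes_AE=E\oplus\varepsilon(E/JE)$. It is an extension of $E$ by $E/JE$, with $\varepsilon$ acting as zero on both. The first is a product of finite modules. The second is a vector space over $R/(J+\varepsilon R)=\mathbb F_2$, hence a summand of such a product. Both are therefore pure-injective, and $H$ is cotorsion.

It follows that the projection $J\oplus R\to J\subseteq H$ extends to $C(J\oplus R)$. If $p=q$, composing this extension with the map $f$ of Lemma \ref{types} gives $h:R\to H$ which fixes $J$ and kills $\varepsilon$. Write $h(1)=u+\varepsilon v$. For every $j\in J$ we have $j=h(j)=ju$. As $J$ contains all singletons, $u=1$. But $JE$ consists of bounded sets, so $h(\varepsilon)=\varepsilon(1+JE)\neq0$. This is a contradiction.

Thus $\Kf$ is not $(<\theta)$-tame. Theorem \ref{tame} now gives $\kappa(R)>\theta$, and so $\kappa(R)=\theta^+$.
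\end{proof}

\begin{remark}
The elements $\varepsilon$ and $(0,\varepsilon)$ have the same $pp$-type over $J$, since their Galois-types agree over finite sets. So \cite[4.4, 4.5]{mazf} fail without their hypothesis, already for a countable commutative ring. For $\theta=\aleph_1$ the class is not $\aleph_0$-tame, that is, not $(<\aleph_1)$-tame. This is the hypothesis under which short limit models are distinguished in \cite{bema}.
\end{remark}

\section{Some special cases}

A family of submodules is \emph{directed} if it is non-empty and any two members contain a third. Fact \ref{bassfact} suggests that $\kappa(R)$ should be controlled by directed families of finitely generated right ideals. We begin with the rings for which $\Kf$ is first-order axiomatizable, where this is correct.

\begin{theorem}\label{coherent}
Let $R$ be right coherent and $\kappa$ regular. Then $\kappa(R)\leq\kappa$ if and only if every directed family of finitely generated right ideals has a coinitial subfamily of size less than $\kappa$.
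\end{theorem}
\begin{proof}
Assume $\kappa(R)\leq\kappa$, and let $\I$ be such a family. For $I\in\I$, regard a finite list of generators of $I$ as an element $r_I$ of a free module $Q_I$. For a right ideal $J$, we have $r_I\in JQ_I$ if and only if $I\subseteq J$. Form the reduced product
\[ F=\varinjlim_{I\in\I}\ \prod_{I'\in\I,\ I'\subseteq I}Q_{I'}, \]
and let $a\in F$ be the class of $(r_I)_{I\in\I}$. The module $F$ is flat by Chase's theorem \cite{chase}.

If $J$ is finitely generated, $M\mapsto JM$ commutes with products and direct limits. So $a\in JF$ if and only if $J$ contains a member of $\I$. Write $F=F_D$ and $a=B\bar x_i$. By Lemma \ref{content}.(1), every member of $\I$ contains some $BI_{ij}$, and every $BI_{ij}$ contains a member of $\I$. Hence $\I$ has a coinitial subfamily of size less than $\kappa$.

For the converse, we show by induction on $n$ that every directed family $\I$ of finitely generated right submodules of $R^n$ has a coinitial subfamily of size less than $\kappa$. Let $\pi:R^n\to R$ be a coordinate projection, with kernel $R^{n-1}$. For $I\in\I$, the module $I\cap R^{n-1}$ is finitely generated by coherence. So there is a directed $\I_0\subseteq\I$ of size less than $\kappa$ which gives coinitial subfamilies of both $\{\pi[I]:I\in\I\}$ and $\{I\cap R^{n-1}:I\in\I\}$.

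Given $I\in\I$, choose $I_0\in\I_0$ with $I_0\cap R^{n-1}\subseteq I$. Then choose $I'\in\I$ inside $I\cap I_0$, and $I_1\in\I_0$ with $I_1\subseteq I_0$ and $\pi[I_1]\subseteq\pi[I']$. We get $I_1\subseteq I'+(I_0\cap R^{n-1})\subseteq I$. So $\I_0$ is coinitial.
\end{proof}

In view of Corollary \ref{bass}, the upper bound in the next result is due to Hrbek, Positselski and Sl\'avik \cite[\S 3]{hps}. We include a short proof and show that the bound is exact.

\begin{cor}\label{noeth}
If $R$ is commutative noetherian and not artinian, then $\kappa(R)=(|\Spec R|+\aleph_0)^+$.
\end{cor}
\begin{proof}
Let $\sigma=|\Spec R|+\aleph_0$, and let $\I$ be a directed family of ideals. For each prime $\mathfrak p$ and each $m\geq1$, choose $I_{\mathfrak p,m}\in\I$ whose image generates the least possible ideal of the artinian ring $R_{\mathfrak p}/\mathfrak p^mR_{\mathfrak p}$. If $Q$ is $\mathfrak p$-primary and contains both $\mathfrak p^m$ and a member of $\I$, then $I_{\mathfrak p,m}R_{\mathfrak p}\subseteq QR_{\mathfrak p}$, so $I_{\mathfrak p,m}\subseteq Q$. By primary decomposition, every member of $\I$ contains a finite intersection of ideals $I_{\mathfrak p,m}$. Hence $\I$ has a coinitial subfamily of size at most $\sigma$, and $\kappa(R)\leq\sigma^+$.

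As $\kappa(R)$ is regular, it remains to show that $\kappa(R)>\tau$ for every regular $\tau\leq\sigma$. For $\tau=\aleph_0$ this holds because a perfect noetherian ring is artinian. For uncountable $\tau$, write $V(I)$ for the set of primes containing $I$. Choose a prime $\mathfrak p$ maximal with $|V(\mathfrak p)|\geq\tau$. The ideals $I\supsetneq\mathfrak p$ form a directed family. Each satisfies $|V(I)|<\tau$, since it has finitely many minimal primes. As $I$ ranges over a coinitial subfamily, the sets $V(I)$ cover $V(\mathfrak p)\setminus\{\mathfrak p\}$. So that subfamily has at least $\tau$ members.
\end{proof}

\begin{remark}
The ring of $p$-adic integers and $\mathbb C[x]$ both have size $2^{\aleph_0}$. Over the first, $\Kf$ is $\lambda$-stable exactly when $\lambda^{\aleph_0}=\lambda$, and it then has two $\lambda$-limit models. Over the second, it is $\lambda$-stable exactly when $\lambda^{2^{\aleph_0}}=\lambda$. It then has exactly three $\lambda$-limit models if and only if the Continuum Hypothesis holds.
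\end{remark}

Our last examples come from free products. Let $X$ be a set of letters partitioned into \emph{blocks}. Let $A$ be the $\mathbb F_2$-algebra generated by $X$, subject to $x^2=x$ for all $x$, and to $xy=0$ for distinct $x,y$ in one block. It has as a basis the \emph{reduced words}, those in which adjacent letters lie in different blocks.

For $Y\subseteq X$, let $A_Y$ be the subalgebra generated by $Y$. If $Y$ is a union of blocks, then $A$ is a free left $A_Y$-module. A basis is the set $W_Y$ of reduced words that do not begin with a letter of $Y$, the empty word included.

\begin{lemma}\label{free}
If $\kappa$ is regular and uncountable and all blocks have size less than $\kappa$, then $\kappa(A)\leq\kappa$.
\end{lemma}
\begin{proof}
Suppose that $\I$ is a directed family of finitely generated right submodules of $A^n$ with no coinitial subfamily of size less than $\kappa$. We may assume that it is upward closed among finitely generated submodules. Say that a submodule is \emph{defined over} $Y$ if it is generated by finitely many elements of $A_Y^n$. At most $|Y|+\aleph_0$ submodules are defined over $Y$.

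For $\alpha<\kappa$ we recursively choose $I_\alpha\in\I$, a finite $X_\alpha\subseteq X$, and a finite list of generators of $I_\alpha$ in $A_{X_\alpha}^n$. Writing $Y_\alpha$ for the union of the blocks that meet $X_\alpha$, we require that $I_\alpha$ contain no member of $\I$ defined over $\bigcup_{\beta<\alpha}Y_\beta$. This is possible since that union has size less than $\kappa$.

By the $\Delta$-system lemma for finite sets of blocks, we may pass to a subsequence such that $Y_\alpha\cap Y_\beta=Y$ for all $\alpha\neq\beta$. As $|Y|<\kappa$, there are $\alpha<\beta$ and a bijection $Y\cup X_\alpha\to Y\cup X_\beta$ which fixes $Y$, respects the partition, and carries the chosen generators of $I_\alpha$ to those of $I_\beta$. Killing all other letters retracts $A$ onto $A_{Y\cup X_\alpha}$. So $I_\alpha\cap A_Y^n$ can be computed inside that subalgebra, and similarly for $\beta$. Therefore
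\[ J:=I_\alpha\cap A_Y^n=I_\beta\cap A_Y^n . \]

We claim that $I_\alpha\cap I_\beta\subseteq JA$. Otherwise, take $v\in I_\alpha\cap I_\beta$ outside $JA$, and write $v=\sum_{w\in W_Y}v_ww$ with $v_w\in A_Y^n$. After subtracting the terms with $v_w\in J$, we may assume that no non-zero $v_w$ lies in $J$. Take $w$ of maximal length with $v_w\neq0$. Since $Y_\alpha\cap Y_\beta=Y$, we have $w\in W_{Y_\xi}$ for some $\xi\in\{\alpha,\beta\}$. Expand $v$ over $A_{Y_\xi}$ in the basis $W_{Y_\xi}$. By the maximality of $w$, the coefficient of $w$ is $v_w$. As $I_\xi$ is defined over $Y_\xi$, all coefficients of its elements in this basis lie in $I_\xi$. Hence $v_w\in I_\xi\cap A_Y^n=J$, a contradiction.

Some member of $\I$ is contained in $I_\alpha\cap I_\beta$. By the claim it is contained in $J_0A$ for a finite $J_0\subseteq J$. Then $J_0A$ is a member of $\I$, is defined over $Y\subseteq Y_\alpha$, and is contained in $I_\beta$. This contradicts the choice of $I_\beta$.
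\end{proof}

The first part of the next theorem shows that every case of Theorem \ref{main} occurs. The second shows that Theorem \ref{coherent} fails without coherence, so Bass's chain condition does not carry over to uncountable cardinals.

\begin{theorem}\label{examples}\
\begin{enumerate}
\item For every regular $\kappa$ there is a ring $R$ with $\kappa(R)=\kappa$.
\item For every regular $\theta$ there is a ring $R$ with $\kappa(R)=\aleph_1$ which has a strictly descending chain of principal right ideals of length $\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For $\kappa=\aleph_0$ take a field. For uncountable $\kappa$ take $A$ with one block of each infinite size less than $\kappa$. By Lemma \ref{free}, $\kappa(A)\leq\kappa$.

Fix a block $B$, and put $f_s=1-\sum_{x\in s}x$ for finite $s\subseteq B$. The $1\times1$ matrices $A_{st}=f_t$, for $s\subsetneq t$, define a matrix system indexed by the finite subsets of $B$, with $I_{\emptyset t}=f_tA$. If $x\in s\setminus t$, then $xf_s=0$ and $xf_t=x$. So $f_tA\subseteq f_sA$ forces $s\subseteq t$, and every coinitial subfamily has size $|B|$. Thus $\kappa(A)>|B|$ for every block $B$, and $\kappa(A)=\kappa$.

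(2) Take $X=\{x_{\alpha\beta}:\alpha<\beta<\theta\}$ with singleton blocks, so that $\kappa(A)\leq\aleph_1$. Let $V$ be the $\mathbb F_2$-space with basis $\{v_\alpha:\alpha<\theta\}$. We make it an $A$-bimodule. On the left, all letters act as zero. On the right, $x_{\alpha\beta}$ sends $v_\alpha$ and $v_\beta$ to $v_\beta$ and kills the other basis vectors.

Let $R=A\oplus V$ with $V^2=0$. The right ideal $v_\alpha R$ is the span of $\{v_\gamma:\gamma\geq\alpha\}$. This gives the required chain, and $\kappa(R)\geq\aleph_1$ by Fact \ref{bassfact} and Lemma \ref{omega}.

Now take a matrix system over $R$ and an index $i$. Apply Lemma \ref{small}.(1) to its reduction modulo $V$. We get a countable directed $E\ni i$ such that $A\otimes_RF_E\to A\otimes_RF_D$ is a pure embedding of $A$-modules. So $Z\otimes_RF_E\to Z\otimes_RF_D$ is injective for every right $R$-module $Z$ with $ZV=0$.

An arbitrary right module $Z$ fits in an exact sequence $0\to ZV\to Z\to Z/ZV\to0$ whose outer terms are killed by $V$. The sequence stays exact after tensoring with the flat modules $F_E$ and $F_D$. So $Z\otimes_RF_E\to Z\otimes_RF_D$ is injective for every $Z$, and $F_E\to F_D$ is a pure embedding. By Lemma \ref{content}.(2), $\{I_{ij}:j\geq i\}$ has a countable coinitial subfamily. Hence $\kappa(R)=\aleph_1$.
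\end{proof}

Lemmas \ref{small} and \ref{chain} use that every flat module is a direct limit of finitely presented flat modules. Our proof therefore does not cover all the classes of \cite{maro}, and we leave the following open.

\begin{question}
Let $K$ be a class of modules closed under direct sums, pure submodules and pure epimorphic images. Does some regular cardinal classify the limit models of $(K,\lep)$ as in Theorem \ref{main}.(3)?
\end{question}

\end{document}
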